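\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\nklt}{\operatorname{nklt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Quasi-Albanese morphisms via normalized graphs]{Quasi-Albanese morphisms of log canonical Calabi-Yau pairs via normalized graphs}
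\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yiming Zhu's structure theorems for the quasi-Albanese morphism of a log canonical Calabi-Yau pair. It rests on an elementary bound for log discrepancies on the normalized graph of a rational map, together with dlt modifications and a vanishing theorem over a curve.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Albanese morphism of a projective Calabi-Yau manifold is an isotrivial fibration. The same is true with canonical singularities, by Kawamata \cite{Kaw85}, and for klt pairs, by Ambro \cite{Amb05}. Bernasconi, Filipazzi, Patakfalvi and Tsakanikas \cite{BFPT24} showed that for log canonical pairs isotriviality is lost, while local stability survives. Zhu \cite{Zhu25} then established local stability for Iitaka's quasi-Albanese morphism \cite{Iit76}, and compactified this morphism on a crepant model. The purpose of this note is to prove these two theorems more simply.

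An algebraic group $G$ is quasi-abelian if it is an extension of an abelian variety $A$ by a torus $(\Cc^*)^d$. The quasi-Albanese morphism of a variety is its universal morphism to such a group. For a log canonical pair $(X,D_X)$, we write $X^0=X\setminus\nklt(X,D_X)$ for the klt locus.

\begin{thm}[{\cite[Theorem 1.3]{Zhu25}}]\label{thm:stable}
Suppose that $(X,D_X)$ is projective and log canonical, and that $K_X+D_X\sim_\Qq0$. Its quasi-Albanese morphism $\alpha:X^0\to G$ has the following properties.
\begin{enumerate}
\item Every prime divisor of $G$ is dominated by a prime divisor of $X^0$.
\item The morphism $(X^0,D_X|_{X^0})\to G$ is locally stable. Thus it is flat, with reduced and semi-log canonical fibers.
\end{enumerate}
\end{thm}

Adding $0$ and $\infty$ to each factor of the $(\Cc^*)^d$-bundle $G\to A$ gives a projective $(\Pp^1)^d$-bundle $\Pp_A\to A$. The boundary $H=\Pp_A\setminus G$ has simple normal crossings, and $K_{\Pp_A}+H\sim0$. As in \cite{Zhu25}, we call $(\Pp_A,H)$ the canonical compactification of $G$.

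\begin{thm}[{cf. \cite[Theorem 1.4]{Zhu25}}]\label{thm:model}
In the setting of Theorem \ref{thm:stable}, there is a crepant birational morphism $\mu:(W,D_W)\to(X,D_X)$ from a projective $\Qq$-factorial dlt pair, where $D_W$ is the sum of $\mu_*^{-1}D_X$ and all $\mu$-exceptional prime divisors, such that:
\begin{enumerate}
\item $\alpha$ induces a surjective morphism $g:W\to\Pp_A$ with connected fibers.
\item The discriminant of $g$ is $H$ and its moduli part is $\Qq$-linearly trivial, so that the canonical bundle formula reads
\[K_W+D_W\sim_\Qq g^*(K_{\Pp_A}+H)\sim0.\]
Moreover, $g:(W,D_W)\to\Pp_A$ is locally stable over $G$.
\item $g^{-1}H\subset\nklt(W,D_W)$, and $g|_{W^0}:W^0\to G$ is the quasi-Albanese morphism of $W^0$.
\end{enumerate}
\end{thm}

In \cite{Zhu25}, the map $\mu$ is only a birational contraction, and $W$ is a good minimal model over $\Pp_A$. To construct it, Zhu first generalizes Kawamata's theorem on varieties of logarithmic Kodaira dimension zero \cite[Theorem 28]{Kaw81}. An induction on $d$ then combines weak positivity, Fujino's subadditivity, Gongyo's abundance theorem and the Hacon-Xu criterion for good minimal models. The properties of $W$ come from the positivity of the moduli part and from extension results for logarithmic forms. The sequel \cite{Zhu26} quotes this construction. Our proof of Theorems \ref{thm:stable} and \ref{thm:model} uses none of these inputs and needs no induction.

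The idea is that the normalized graph of a rational map is finite over the product of the source and the target. Hence, along any divisor on it, the logarithmic one-forms are generated by forms from the two factors and a single form with nonzero residue. This bounds the log discrepancy of the divisor (Lemma \ref{lem:graph}), and we apply the bound twice. First, when $(X,D_X)$ is $\Qq$-factorial dlt, the normalized graph of $X\dashrightarrow\Pp_A$ extracts only lc places, so $W$ is just a dlt modification of it. Second, on every resolution $Y'$ of the Stein factorization of $g$, the bound gives an effective representative of $K_{Y'}+B_{Y'}$, where $B_{Y'}$ is the discriminant. A vanishing theorem forces this divisor to be zero, and both theorems follow.

The concluding steps, which pass through an \'etale cover and Koll\'ar's criterion for local stability, follow the treatment of the Albanese morphism in \cite{BFPT24}. The use of wedge products of invariant forms is classical, see \cite{Kaw81}. Lemma \ref{lem:degree} is a weak form of the known nefness of the moduli part \cite{Kaw98,Amb04,FG14}. We prove it directly; the principle that vanishing implies semipositivity is due to Koll\'ar \cite{Kol86}, see also \cite{Fuj15}.

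Although Zhu's generalization of Kawamata's theorem is no longer needed, we include it as a complement.

\begin{thm}[{\cite[Theorem 1.2]{Zhu25}}]\label{thm:kappa}
If $(X,D_X)$ is projective and log canonical and $\kappa(K_X+D_X)=0$, then the quasi-Albanese morphism of $X^0$ is dominant with irreducible general fibers.
\end{thm}

Zhu obtains this by repeating Kawamata's proof with a generalized addition theorem. We deduce it from the statement of Kawamata's theorem. We do not revisit the application to toric pairs in \cite{Zhu25}.

Section 2 states the results we quote and proves three lemmas. Section 3 contains the proofs of the theorems.

\section{Preparations}

The ground field is $\Cc$, and boundaries of pairs are effective $\Qq$-divisors. We use the terminology of \cite{KM98}, except that $a(Q,X,D_X)$ denotes the \emph{log} discrepancy. We shorten it to $a(Q)$ when the pair is clear. A fibration is a surjective morphism with connected fibers between normal projective varieties.

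For a birational morphism $\mu$, let $\Ex(\mu)$ be the sum of its exceptional prime divisors. A crepant birational morphism $\mu:(W,D_W)\to(X,D_X)$ of projective lc pairs \emph{extracts only lc places} if $D_W=\mu_*^{-1}D_X+\Ex(\mu)$. Such morphisms are closed under composition. We call $\mu$ a \emph{dlt modification} if, in addition, $(W,D_W)$ is $\Qq$-factorial dlt. In that case $W^0=W\setminus\lf D_W\rf$.

\begin{thm}[{Hacon, see \cite[Theorem 10.4]{Fuj11}}]\label{thm:dlt}
Every projective lc pair has a dlt modification.
\end{thm}

\begin{thm}[{Koll\'ar-type vanishing, \cite[Theorem 6.3]{Fuj11}}]\label{thm:vanishing}
Let $f:V\to C$ be a morphism of smooth projective varieties, and let $\Theta$ be a $\Qq$-divisor on $V$ with snc support and coefficients in $[0,1]$. If $L$ is a Cartier divisor and $L\sim_\Qq K_V+\Theta+f^*\Lambda$ for an ample $\Qq$-divisor $\Lambda$, then $H^i(C,f_*\Oo_V(L))=0$ for $i>0$.
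\end{thm}

\begin{thm}[{\cite[Corollary 4.55 and Definition-Theorem 4.7]{Kol23}}]\label{thm:criterion}
A dominant morphism $f:(V,D_V)\to S$ from a normal pair to a smooth variety is locally stable if and only if $(V,D_V+f^*\Sigma)$ is lc for every reduced snc divisor $\Sigma\subset S$. A locally stable morphism is flat, and its fibers are reduced and slc.
\end{thm}

\subsection{Quasi-Albanese morphisms for klt varieties}

We need three standard facts about a quasi-abelian variety $G$, see \cite{Iit76,Fuj24}.
\begin{enumerate}
\item[(G1)] The invariant one-forms on $G$ trivialize $\Omega^1_{\Pp_A}(\log H)$.
\item[(G2)] A connected finite \'etale cover of $G$ is quasi-abelian \cite[Theorem 4.2]{Fuj24}.
\item[(G3)] A smooth quasi-projective variety has a quasi-Albanese morphism, and pullback by this morphism is injective on invariant one-forms.
\end{enumerate}
Consider a rational map from a normal variety to $G$. As a map to $\Pp_A$, it is defined at the generic point of every prime divisor $Q$. By (G1), the pullback of an invariant form has at most a logarithmic pole along $Q$, and has no pole unless $Q$ maps into $H$.

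\begin{lem}\label{lem:extend}
Let $(U,D_U)$ be klt. A rational map $U\dashrightarrow G$ that is defined outside a subset of codimension at least two is a morphism.
\end{lem}

\begin{proof}
Take a resolution $\pi:\widetilde U\to U$ on which the map to $A$ is a morphism. Klt singularities are rational \cite[Theorem 5.22]{KM98}, so the exponential sequence gives $R^1\pi_*\Zz=0$. Thus every fiber $F$ of $\pi$ is compact and connected with $H^1(F,\Zz)=0$. The map $F\to A$ lifts to the universal cover of $A$, hence is constant. Since $U$ is normal, $U\dashrightarrow A$ is a morphism. Locally over $A$, its lift to $G$ is given by $d$ rational functions without zeros or poles in codimension one. These are units, again by normality.
\end{proof}

It follows that $X^0$ and its resolutions have the same morphisms to quasi-abelian varieties, so (G3) holds for $X^0$. If $(W,D_W)\to(X,D_X)$ extracts only lc places, then $W^0$ and $X^0$ are isomorphic in codimension one. Therefore
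\begin{equation}\label{eq:same}
\text{$W^0$ and $X^0$ have the same morphisms to quasi-abelian varieties.}
\end{equation}

\subsection{Differential forms on normalized graphs}

Let $(X,D_X)$ be a projective lc pair of dimension $n$, let $X\dashrightarrow Y$ be a rational map to a projective variety, and let $\Gamma$ be the normalization of the closure of its graph. Fix a prime divisor $Q\subset\Gamma$, and let $x\in X$ and $y\in Y$ be the images of its generic point. Let $M$ be the stalk of $\Omega^1_\Gamma(\log Q)$ at this generic point. It is free of rank $n$ over the discrete valuation ring $R=\Oo_{\Gamma,Q}$.

Call a rational one-form on $X$ \emph{admissible} if it is a section of $\Omega^1_X(\log\lf D_X\rf)$ at the generic point of every prime divisor through $x$. Let $N\subset M$ be the $R$-submodule generated by the admissible forms that lie in $M$. We omit pullbacks from the notation; for instance, $d\Oo_{X,x}\subset N$.

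\begin{lem}\label{lem:graph}
With this notation:
\begin{enumerate}
\item If $s$ is a nonzero rational function with $\ord_Qs\neq0$, then $M$ is generated by $d\Oo_{X,x}$, $d\Oo_{Y,y}$ and $ds/s$.
\item $a(Q,X,D_X)\leq\length_R(M/N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the residue sequence
\[0\to\Omega^1_{\Cc(Q)/\Cc}\to M\otimes_R\Cc(Q)\to\Cc(Q)\to0.\]
Since $\Gamma\to X\times Y$ is finite, $\Cc(Q)$ is finite over the subfield generated by the residue fields of $x$ and $y$. Hence $d\Oo_{X,x}$ and $d\Oo_{Y,y}$ span the left-hand term. The residue of $ds/s$ is $\ord_Qs\neq0$. Now apply Nakayama's lemma.

(2) The module $N$ contains $d\Oo_{X,x}$, so it is free of rank $n$. As $R$ is local, it has a basis $\eta_1,\dots,\eta_n$ of admissible forms. For $\sigma=\eta_1\wedge\dots\wedge\eta_n$, we have $\length_R(M/N)=1+\ord_Q\sigma$. By admissibility, the $\Qq$-Cartier divisor $\di_X\sigma+D_X$ is effective near $x$. So the coefficient of $Q$ in its pullback, which is $\ord_Q\sigma+1-a(Q)$, is nonnegative.
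\end{proof}

\subsection{Discriminants and positivity}

Let $(W,D_W)$ be a projective lc pair and let $h:W\to Y$ be a fibration with $r=\dim Y\geq1$. We say that a prime divisor $Q$ over $W$ \emph{lies above} a prime divisor $P$ over $Y$ if $\ord_Q|_{\Cc(Y)}=m_Q\ord_P$ for an integer $m_Q>0$. By a classical theorem of Zariski and Abhyankar \cite[VI.1.3]{Kol96}, either $\ord_Q$ is trivial on $\Cc(Y)$, or $Q$ lies above some $P$. Set
\[t_P=\inf\{a(Q,W,D_W)/m_Q\mid Q\text{ lies above }P\}\geq0.\]
This is the usual lc threshold over the generic point of $P$. The \emph{discriminant} on a normal birational model $Y'$ of $Y$ is $B_{Y'}=\sum_{P\subset Y'}(1-t_P)P$. If $K_W+D_W\sim_\Qq0$, then the \emph{moduli part} on $Y'$ is by definition the $\Qq$-linear equivalence class of $-(K_{Y'}+B_{Y'})$.

\begin{lem}\label{lem:degree}
Assume that $K_W+D_W\sim_\Qq0$. If $Y'\to Y$ is a projective resolution and $\Lambda$ is a very ample divisor on $Y'$, then $(K_{Y'}+B_{Y'})\cdot\Lambda^{r-1}\leq0$.
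\end{lem}

\begin{proof}
Take a log resolution $\pi:Z\to W$ such that $f:Z\to Y'$ is a morphism, and write $K_Z+B=\pi^*(K_W+D_W)$. Choose a reduced divisor $T\subset Y'$ such that $(Z,\Supp B)$ is log smooth over $Y'\setminus T$. After blowing up over $T$, we may assume that $\Supp B\cup f^{-1}T$ is snc. Then $B_{Y'}$ is supported on $T$, and for each component $P$ of $T$ the infimum $t_P$ is attained by a divisor $Q\subset Z$ with $f(Q)=P$.

Let $S$ be the sum of the horizontal components of $B$ with coefficient one, and set
\[\Delta=B-f^*B_{Y'},\qquad L=S-\lf\Delta\rf,\qquad\Theta=\Delta+L=S+\{\Delta\}.\]
The divisor $\Theta$ has snc support and coefficients in $[0,1]$, and $L$ has two properties.
\begin{enumerate}
\item[(a)] Its horizontal part is effective and $\pi$-exceptional, since $(W,D_W)$ is lc and $D_W\geq0$.
\item[(b)] If $Q$ attains $t_P$, its coefficient in $\Delta$ is $1-a(Q)-m_Q(1-t_P)=1-m_Q$. Hence its coefficient in $L$ is $m_Q-1$.
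\end{enumerate}

Let $C$ be the curve cut out by $r-1$ general members of $|\Lambda|$, and let $V=f^{-1}C$. By Bertini's theorem, $C$ is smooth and transversal to $T$, and $V$ is smooth and transversal to the strata of $\Supp B\cup f^{-1}T$. From $K_Z+B\sim_\Qq0$ and adjunction we get
\[L|_V+f^*K_C\sim_\Qq K_V+\Theta|_V+f^*\big((K_{Y'}+B_{Y'})|_C\big).\]
Put $\Ff=f_*\Oo_V(L|_V)$. If $(K_{Y'}+B_{Y'})\cdot C>0$, then $H^1(C,\omega_C\otimes\Ff)=0$ by Theorem \ref{thm:vanishing}, so $\Hom(\Ff,\Oo_C)=0$ by Serre duality. Thus it suffices to show that $\Ff$ is a nonzero subsheaf of $\Oo_C$.

A general fiber $F$ of $f$ maps birationally onto a normal fiber of $h$, and by (a) the divisor $L|_F$ is effective and exceptional for this map. So $H^0(F,L|_F)$ consists of the constants, and $\Ff$ is a nonzero sheaf of rational functions on $C$. If a local section had a pole at $p\in C$, we would have $L|_V\geq f^*p$ near $f^{-1}(p)$. For $p\notin T$ this fails because the fiber does not occur in $L|_V$. For $p\in T$ it fails because, by (b), some component has coefficient $m_Q$ in $f^*p$ and $m_Q-1$ in $L|_V$. Hence $\Ff\subset\Oo_C$.
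\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm:model}}

The construction of $W$ does not need the Calabi-Yau condition.

\begin{prop}\label{prop:model}
Let $(X,D_X)$ be a projective lc pair, and let $X^0\to G$ be a morphism to a quasi-abelian variety. There is a dlt modification $\mu:(W,D_W)\to(X,D_X)$ such that the induced map $g:W\dashrightarrow\Pp_A$ is a morphism and $g^{-1}H\subset\lf D_W\rf$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:dlt} and \eqref{eq:same}, we may assume that $(X,D_X)$ is $\Qq$-factorial dlt. Let $\rho:\Gamma\to X$ be the normalized graph of $X\dashrightarrow\Pp_A$. We apply Lemma \ref{lem:graph} to a $\rho$-exceptional prime divisor $Q$.

Since $\rho$ is an isomorphism over $X^0$, we have $x\in\lf D_X\rf$. Let $s$ be a local equation at $x$ of a positive Cartier multiple of $\lf D_X\rf$. Then $\ord_Qs>0$ and $ds/s\in N$. The invariant forms of $G$ lie in $M$, and they are admissible because $X^0$ maps to $G$. By (G1), it follows that $d\Oo_{\Pp_A,y}\subset N$. Lemma \ref{lem:graph}(1) gives $N=M$, and then Lemma \ref{lem:graph}(2) gives $a(Q)=0$.

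Thus $(\Gamma,\rho_*^{-1}D_X+\Ex(\rho))$ is an lc pair, crepant over $(X,D_X)$. Let $(W,D_W)$ be a dlt modification of it. Then $g$ is a morphism, and $g(W^0)\subset G$ by \eqref{eq:same}.
\end{proof}

Now assume that $K_X+D_X\sim_\Qq0$, and apply Proposition \ref{prop:model} to the quasi-Albanese morphism $\alpha$. Let
\[W\xrightarrow{\ h\ }Y\xrightarrow{\ \nu\ }\Pp_A\]
be the Stein factorization of $g$, and let $r=\dim Y$. If $r=0$, then $G$ is a point by (G3), and Theorems \ref{thm:stable} and \ref{thm:model} are clear. So let $r\geq1$. Since $\nu$ is finite, there are invariant one-forms $\omega_1,\dots,\omega_r$ on $G$ with
\[\theta:=\nu^*(\omega_1\wedge\dots\wedge\omega_r)\neq0.\]

\begin{prop}\label{prop:threshold}
For any such $\theta$ and any prime divisor $P$ over $Y$, we have $t_P=1+\ord_P\theta$.
\end{prop}

\begin{proof}
Let $Y'\to Y$ be any projective resolution, and let $\Gamma$ be the normalized graph of $W\dashrightarrow Y'$. Given a prime divisor $P\subset Y'$, choose a prime divisor $Q\subset\Gamma$ dominating it. We apply Lemma \ref{lem:graph} to $(W,D_W)$ and $Q$, taking for $s$ a local equation of $P$.

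Let $M_P$ be the stalk of $\Omega^1_{Y'}(\log P)$ at the generic point of $P$. The $\omega_i$ generate a submodule $N_P\subset M_P$ of colength $1+\ord_P\theta$. Their pullbacks lie in $N$, since $g(W^0)\subset G$. By Lemma \ref{lem:graph}(1), $M$ is generated by $M_P$ and $d\Oo_{W,x}\subset N$. Hence $M/N$ is a quotient of $(M_P/N_P)\otimes_{\Oo_{Y',P}}R$, and Lemma \ref{lem:graph}(2) gives
\[a(Q)\leq m_Q(1+\ord_P\theta).\]
So $t_P\leq1+\ord_P\theta$ for every $P\subset Y'$. In other words, the representative
\[\di_{Y'}\theta+B_{Y'}=\sum_{P\subset Y'}(1+\ord_P\theta-t_P)P\]
of $K_{Y'}+B_{Y'}$ is effective. By Lemma \ref{lem:degree}, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Assertion (3) follows from Proposition \ref{prop:model} and \eqref{eq:same}.

(1) We must show that $\nu$ is an isomorphism. Let $P\subset Y$ be a prime divisor, and let $Q\subset W$ be a prime divisor dominating $P$. If $\nu(P)\subset H$, then $Q\subset\lf D_W\rf$, so $t_P=0$. Otherwise $\ord_P\theta\geq0$, while $t_P\leq a(Q)\leq1$. Proposition \ref{prop:threshold} therefore yields
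\begin{equation}\label{eq:div}
\di_Y\theta=-(\nu^*H)_{\mathrm{red}}.
\end{equation}
The right-hand side does not depend on the $\omega_i$, so any two choices of $\theta$ differ by a constant factor.

For an invariant one-form $\omega$, write $\nu^*\omega=\sum c_i\,\nu^*\omega_i$ with $c_i\in\Cc(Y)$. Replacing $\omega_i$ by $\omega$ turns $\theta$ into $c_i\theta$, so each $c_i$ is constant. By (G3) we get $\omega=\sum c_i\omega_i$. Hence $r=\dim G$, and $\nu$ is surjective.

Over $G$, the divisor of $\theta$ is now the ramification divisor of $\nu$. By \eqref{eq:div} and purity of the branch locus, $\nu^{-1}G\to G$ is \'etale. So $\nu^{-1}G$ is quasi-abelian by (G2). By (3), the morphism $h:W^0\to\nu^{-1}G$ factors through $g:W^0\to G$, and thus $\Cc(Y)=\Cc(G)$ inside $\Cc(W)$. Being finite and birational onto a smooth variety, $\nu$ is an isomorphism.

(2) We now have $Y=\Pp_A$ and $\di\theta=-H$, so Proposition \ref{prop:threshold} says that
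\begin{equation}\label{eq:threshold}
t_P=a(P,\Pp_A,H)\quad\text{for every prime divisor $P$ over $\Pp_A$.}
\end{equation}
Hence the discriminant on $\Pp_A$ is $H$, and the moduli part is trivial on every model.

Let $\Sigma\subset G$ be a reduced snc divisor, and let $Q$ be a prime divisor over $g^{-1}G$ with $\ord_Q(g^*\Sigma)>0$. Then $Q$ lies above a prime divisor $P$ over $G$. By \eqref{eq:threshold}, and since $(G,\Sigma)$ is lc,
\[a(Q)\geq m_Qt_P=m_Q\,a(P,G,0)\geq m_Q\ord_P\Sigma=\ord_Q(g^*\Sigma).\]
So $(g^{-1}G,D_W|_{g^{-1}G}+g^*\Sigma)$ is lc, and Theorem \ref{thm:criterion} gives local stability over $G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
We use the model $W$ constructed above.

(1) Let $P\subset G$ be a prime divisor, and choose a prime divisor $Q\subset g^{-1}G$ dominating it. By \eqref{eq:threshold}, $a(Q)\geq t_P=1$. So $Q$ meets $W^0$, which is isomorphic to $X^0$ in codimension one.

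(2) On $\mu^{-1}X^0\subset g^{-1}G$ we have $g=\alpha\circ\mu$. Since $\mu$ is crepant, the last paragraph of the previous proof shows that $(X^0,D_X|_{X^0}+\alpha^*\Sigma)$ is lc for every reduced snc divisor $\Sigma\subset G$. We conclude by Theorem \ref{thm:criterion}.
\end{proof}

\begin{rem}
Suppose only that $-(K_X+D_X)$ is nef. Regard $(W,D_W)$ as a generalized pair with nef part $-(K_W+D_W)$. Filipazzi's canonical bundle formula \cite[Theorem 1.4]{Fil20}, used as in \cite{BFPT24}, shows that $-(K_{Y'}+B_{Y'})$ is $\Qq$-linearly equivalent to the birational pushforward of a nef divisor. So the inequality of Lemma \ref{lem:degree} still holds. The arguments above then prove Theorems \ref{thm:stable} and \ref{thm:model} for such pairs, except for the assertions on the moduli part and on the class of $K_W+D_W$. An extension of this kind was anticipated in the introduction of \cite{Zhu25}.
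\end{rem}

\subsection{Proof of Theorem \ref{thm:kappa}}

Nothing above depends on this subsection. Here we quote Kawamata's theorem \cite[Theorem 28]{Kaw81}: for a smooth quasi-projective variety of logarithmic Kodaira dimension $\overline\kappa=0$, the quasi-Albanese morphism is dominant with irreducible general fibers. To remove the fractional boundary, we use a variant of the cyclic covering trick in which the fibers are Calabi-Yau hypersurfaces.

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
Step 1. Choose $0\leq E\sim_\Qq K_X+D_X$ and a projective resolution $\pi:Z\to X$ such that $S=\pi^{-1}\nklt(X,D_X)$ is a reduced snc divisor. Write $K_Z+B=\pi^*(K_X+D_X-E)$. Then $(Z,B-\epsilon S)$ is sub-klt for every $\epsilon>0$. The divisor $S-\lf B\rf$ is effective and supported on $\pi^*E+\Ex(\pi)$, so $\kappa(S-\lf B\rf)=0$.

Take $m\geq3$ such that $mB$ is integral and $m(K_Z+B)\sim0$. Put $L=-K_Z-\lf B\rf$, and let $s\in H^0(Z,mL)$ have divisor $m\{B\}$. In the bundle of lines in $\Oo_Z(-L)\oplus\Oo_Z^{\oplus(m-1)}$, consider the hypersurface
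\[V=(s\,x_0^m+x_1^m+\dots+x_{m-1}^m=0),\]
with projection $p:V\to Z$. The morphism $p$ has connected fibers and is smooth outside a subset of codimension at least two. So $V$ is a normal variety. By adjunction, $K_V\sim p^*(K_Z+L)$, so there is a rational top-degree form $\tau$ on $V$ with divisor $-p^*\lf B\rf$.

Step 2. Let $V'$ be a log resolution of $(V,p^*S)$ that is an isomorphism over the smooth locus of $p$. Let $S'\subset V'$ be the reduced preimage of $S$, and put $U'=V'\setminus S'$. We claim that $\overline\kappa(U')=0$. Pushing forward sections gives
\[\overline\kappa(U')\leq\kappa(K_V+p^*S)=\kappa(S-\lf B\rf)=0.\]
Locally on $Z$, let $u$ and $v$ be equations of $\lf B\rf$ and $S$. Rescaling $x_0$ by $s^{1/m}$ identifies the smooth fibers of $p$ with the Fermat hypersurface. Writing $\tau$ as a Poincar\'e residue, we see that the fiber integral of $|\tau|^2$ is $|u|^{-2}|s|^{-2/m}$ times a smooth volume form. Since $(Z,B-\epsilon S)$ is sub-klt, $|v|^{2\epsilon}|\tau|^2$ is integrable locally over $Z$ for every $\epsilon>0$. Hence $\tau\in H^0(V',K_{V'}+S')$, which proves the claim.

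Step 3. Let $G$ and $G'$ be the quasi-Albanese varieties of $X^0$ and $U'$. By Lemma \ref{lem:extend}, $G$ is also that of $Z\setminus S$. The morphism $U'\to Z\setminus S$ has the section $x_1=1$, $x_2=\zeta$, with $\zeta^m=-1$ and all other coordinates zero. So the induced homomorphism $G'\to G$ splits, and $G'$ is the product of $G$ and a connected group. Thus $\Cc(G)$ is algebraically closed in $\Cc(G')$. By Kawamata's theorem, $U'\to G'$ is dominant and $\Cc(G')$ is algebraically closed in $\Cc(U')$. Since $U'\to G$ factors through the dominant morphism $U'\to X^0$, the morphism $X^0\to G$ is dominant and $\Cc(G)$ is algebraically closed in $\Cc(X)$. Hence its general fibers are irreducible.
\end{proof}

\end{document}
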